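\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\V}{\varphi}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\RY}{\mathrm{RY}}

\begin{document}

\title{\bf A Characterization of the Doob Maximal Inequality on Musielak--Orlicz Spaces and Applications to Fourier Analysis
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 60G42; Secondary 42B25, 42C10, 46E30.
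\endgraf {\it Key words and phrases.} Musielak--Orlicz space, Doob maximal operator, variable exponent, Burkholder--Davis--Gundy inequality, Fej\'er operator, Hardy--Littlewood maximal operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a convex Musielak--Orlicz function on a probability space with an arbitrary filtration, and $\V^*$ its complementary function. This article introduces a pointwise reverse Young condition on the conditional expectations of $\V$ and $\V^*$. The condition is always necessary for the Doob maximal operator to be bounded on $L^\V(\Omega)$, and it is sufficient whenever $\V^*\in\Delta_2$. For a class of filtrations containing the dyadic one, and for the Hardy--Littlewood maximal operator on $\R^d$, the condition $\V^*\in\Delta_2$ is necessary as well, so that the characterization needs no growth or regularity assumption on $\V$. The modular Doob inequality and the Doob inequality with a variable exponent are also characterized. As applications, the Fefferman--Stein, Stein and Burkholder--Davis--Gundy inequalities are obtained for arbitrary filtrations, and the functions $\V\in\Delta_2$ for which the maximal Walsh--Fej\'er operator is bounded on $L^\V[0,1)$ are determined.
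\end{abstract}

\section{Introduction}

Let $(\Omega,\F,\PP)$ be a probability space, $\{\F_n\}_{n\in\Z_+}$ a filtration, and $\E_n$ the conditional expectation given $\F_n$. The behaviour of the \emph{Doob maximal operator}
$$M(f):=\sup_{n\in\Z_+}|\E_nf|$$
on weighted Lebesgue spaces is completely understood. Following the work of Izumisawa and Kazamaki \cite{IK}, it is known that $M$ is bounded on $L^p(\Omega,w\,d\PP)$, $1<p<\infty$, exactly when $w\in A_p$; see \cite[Theorem 6.6.3]{Long}. For variable Lebesgue spaces, sufficient conditions were found by Aoyama \cite{Ao}, for $\F_0$-measurable exponents, and by Jiao et al.\ \cite{JZHC}, for atomic filtrations.

Both scales consist of Musielak--Orlicz spaces $L^\V(\Omega)$. Xie, Weisz, Yang and Jiao \cite[Theorem 3.2]{XWYJ} proved that $M$ is bounded on $L^\V(\Omega)$ if $\V$ has uniformly lower type $p^-$ and uniformly upper type $p^+$ with
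\begin{equation}\label{old}
q(\V)<p^-\le p^+<\infty .
\end{equation}
Here $q(\V)$ is the infimum of those $q$ for which the weights $\V(\cdot,t)$, $t>0$, belong to $A_q$ uniformly. From this they developed a family of martingale inequalities and applications to Walsh--Fourier series. Condition \eqref{old} is far from necessary; for instance, it fails for variable exponents \cite[Example 2.17]{XWYJ}.

The corresponding problem for the Hardy--Littlewood maximal operator on $\R^d$ has received much attention. Diening \cite{Di} showed that uniform boundedness of the averaging operators over disjoint cubes is necessary, and that it is sufficient for variable exponents with $1<p^-\le p^+<\infty$. H\"ast\"o \cite{Ha} gave general sufficient conditions, which exclude weights, and Hietanen \cite{Hi} added classical $A_p$ weights to them. Characterizations are known for particular families: weighted Orlicz modulars (Kerman and Torchinsky \cite{KT}), the double phase functional (Adamadze et al.\ \cite{ADKO}), variable exponents (see also Lerner \cite{L26b} and Shalukhina \cite{Sh}), and weighted variable exponents (Gon\c{c}alves, Oikari and Roberts \cite{GOR}). The last paper also shows that Diening's condition is not sufficient in general. Lerner \cite{L26} proved that boundedness passes from $L^\V(\R^d)$ to $L^{\V^*}(\R^d)$ if $\V\in\Delta_2$. A theory for general $\V$ that contains the weighted spaces is described as open in \cite[Section 1]{ADKO}, and we know of no earlier necessary and sufficient condition for general $\V$ in either setting.

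In this article we give such a condition. Every convex Musielak--Orlicz function satisfies $\min\{\V(x,t),\V^*(x,s)\}\le st$, and we ask that this inequality survive averaging. Let $m_n(x)$ be the mass of the atom of $\F_n$ containing $x$, or $0$ if there is no such atom. We write $\V\in\RY$ if there are $K\ge1$ and a nonnegative $u\in L^\V(\Omega)$ such that, for all $n\in\Z_+$ and $s,t>0$,
\begin{equation}\label{RY}
\min\{\E_n\V(\cdot,t),\ \E_n\V^*(\cdot,s)\}\le Kst\quad\text{a.e. on }\{t>u\}\cap\{Kst\,m_n\le1\}.
\end{equation}
Our main result, Theorem \ref{main}, shows that, for every filtration and every $\V$ with $\V^*\in\Delta_2$,
$$M\text{ is bounded on }L^\V(\Omega)\quad\Longleftrightarrow\quad\V\in\RY .$$
The assumption $\V^*\in\Delta_2$ follows from $p^->1$, and hence from \eqref{old}. For \emph{splitting} filtrations, such as the dyadic one, we prove that it is itself necessary. The inequality in \eqref{RY} is a form of the comparison between $\E_n\V$ and $(\E_n\V^*)^*$ that underlies \cite{KT,Di}. The new point is to identify the range of parameters on which it has to hold.

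The remaining sections are arranged in the following way.

Section \ref{s2} contains the definitions and one elementary lemma.

In Section \ref{s3} we prove Theorem \ref{main} and its modular counterpart, Theorem \ref{modular}. Sufficiency rests on a pointwise bound for $M$ by a composition of two nonlinear maximal operators (Lemma \ref{point}), which extends Lerner's bound for weights \cite{L08}. It needs no interpolation and no reverse H\"older inequality. The proof of necessity adjoins exceptional sets one at a time, a device used in \cite[Lemma 5.2]{L17}.

In Section \ref{s4} we test the condition on examples. We recover \cite[Theorem 3.2]{XWYJ} without the upper type assumption and including the endpoint $\V\in A_{p^-}$. We also describe all variable exponents with $p^->1$ for which Doob's inequality holds.

Section \ref{s5} extends Lerner's duality theorem to Musielak--Orlicz spaces over arbitrary filtrations. For $\V,\V^*\in\Delta_2$, the single condition $\RY$ is then equivalent to the Doob, dual Doob and Fefferman--Stein inequalities, and it implies the Stein, Burkholder--Davis--Gundy and martingale transform inequalities.

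Section \ref{s6} treats Walsh--Fourier series, and Section \ref{s7} characterizes the boundedness of the Hardy--Littlewood maximal operator on every space $L^\V(\R^d)$.

We end with some conventions. Let $\Z_+:=\{0,1,\dots\}$, $\D:=\{2^k:k\in\Z\}$, $\sup\emptyset:=0$ and $0\cdot\infty:=0$. The exponent conjugate to $p$ is $p'$, and $\langle f\rangle_Q$ is the mean of $f$ over $Q$. Integrals are taken over $\Omega$ with respect to $\PP$ unless indicated otherwise. Conditional expectations of nonnegative functions may be infinite, and boundedness of $M$ is tested on nonnegative functions. The symbols $\lesssim$ and $\sim$ hide constants independent of the functions being estimated. Statement numbers in \cite{XWYJ} refer to its arXiv version.

\section{Preliminaries}\label{s2}

In this section and the next, $\PP$ may be any finite measure, and no constant depends on its total mass.

\begin{definition}
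A \emph{convex Musielak--Orlicz function} is a map $\V:\Omega\times[0,\infty)\to[0,\infty]$ that is measurable in $x$, convex and left-continuous in $t$, and satisfies $\V(x,0)=\lim_{t\to0}\V(x,t)=0$ and $\V(x,\infty):=\lim_{t\to\infty}\V(x,t)=\infty$. Its \emph{complementary function} is
$$\psi(x,s):=\V^*(x,s):=\sup_{t\ge0}\,[st-\V(x,t)].$$
\end{definition}

Except in Corollary \ref{Ap}, $\V$ always denotes such a function. Then $\psi$ is one as well, and $\psi^*=\V$. We suppress $x$, writing $\V(t)$ for $\V(\cdot,t)$ and $\V(f)$ for $\V(\cdot,f(\cdot))$. Put
$$\rho_\V(f):=\int\V(|f|),\qquad \|f\|_\V:=\inf\{\lambda>0:\rho_\V(f/\lambda)\le1\},$$
and let $L^\V(\Omega)$ consist of those $f$ with $\|f\|_\V<\infty$. We use the following standard facts freely; see \cite[Chapter 2]{DHHR}. The norm has the Fatou property. If $\|f\|_\V\le1$, then $\rho_\V(f)\le\|f\|_\V$, and always $\|f\|_\V\le\max\{1,\rho_\V(f)\}$. The function $\V(x,\cdot)$ is superadditive. Finally, $\int|fg|\le2\|f\|_\V\|g\|_\psi$.

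\begin{lemma}\label{test}
\begin{enumerate}
\item[\rm(i)] If $s>0$, $y\in[0,\infty)$ and $sy\le\psi(x,s)$, then $\V(x,y)\le sy$. In particular, $\min\{\V(x,t),\psi(x,s)\}\le st$.
\item[\rm(ii)] Let $a,s>0$ and $B\in\F_n$, and suppose that $\E_n\psi(s)>sa$ on $B$. Then there is $f\ge0$, vanishing off $B$, with $\E_nf=a\one_B$ and $\rho_\V(f)\le sa\,\PP(B)$.
\item[\rm(iii)] For measurable $g\ge0$, $\ \|g\|_\psi\le\sup\{\int fg: f\ge0,\ \|f\|_\V\le1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r\le s$ we have $ry-\psi(x,r)\le sy$. For $r>s$, convexity gives $\psi(x,r)\ge(r/s)\psi(x,s)\ge ry$. Now take the supremum over $r$.

(ii) Let $y_k:=\min\{\psi(s)/s,k\}$. The sets $B_k\subset B$ on which $k$ is the least positive integer with $\E_ny_k>a$ belong to $\F_n$ and partition $B$. Put $f:=ay_k/\E_ny_k$ on $B_k$. Then $\E_nf=a\one_B$ and $sf\le\psi(s)$, so $\V(f)\le sf$ by (i).

(iii) We may assume that $g$ is bounded and, by homogeneity, it suffices to show that $\|g\|_\psi>1$ forces the supremum to be at least $1$. Let $y_k:=\min\{\psi(g)/g,k\}\one_{\{g>0\}}$, with $k$ so large that $\int gy_k>1$, and let $f:=y_k/\int gy_k$. By (i), $\rho_\V(f)\le\int fg=1$.
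\end{proof}

\begin{definition}
We write $\V\in\Delta_2$ if there are $D\ge2$ and a nonnegative $h\in L^1(\Omega)$ such that $\V(x,2t)\le D\V(x,t)+h(x)$ for a.e.\ $x$ and all $t$. We say that $\V$ has \emph{uniformly lower type} $p$ if, for some $c\ge1$, $\V(x,\theta t)\le c\,\theta^p\V(x,t)$ for all $x$, $t$ and $\theta\in(0,1]$. \emph{Uniformly upper type} $p$ means the same for $\theta\ge1$.
\end{definition}

By iteration, if $\V\in\Delta_2$, then for each $L\ge1$ there is $C_L$, depending only on $L$, $D$ and $\|h\|_1$, with
\begin{equation}\label{delta}
\rho_\V(Lg)\le C_L[1+\rho_\V(g)] .
\end{equation}
If $\V$ has uniformly lower type $p>1$, then
\begin{equation}\label{type}
\psi(Ls)\le c^{p'-1}L^{p'}\psi(s),\qquad L\ge1 .
\end{equation}
Indeed, for $\theta:=(cL)^{1-p'}$ we have $\V(t)\ge(L/\theta)\V(\theta t)$, and hence $\psi(Ls)\le(L/\theta)\psi(s)$.

Let $m_n$ equal $\PP(Q)$ on each atom $Q$ of $\F_n$, and $0$ elsewhere. Then
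\begin{equation}\label{mass}
m_n\E_ng\le\int g\qquad\text{for all }g\ge0 .
\end{equation}

\begin{definition}\label{defRY}
For $K\ge1$, $n\in\Z_+$ and $s,t>0$, let
$$B_n^K(s,t):=\{\min\{\E_n\V(t),\E_n\psi(s)\}>Kst\}\cap\{Kst\,m_n\le1\}\in\F_n .$$
We say that $\V$ satisfies the \emph{reverse Young condition}, $\V\in\RY$, if there are $K\ge1$ and a nonnegative $u\in L^\V(\Omega)$ such that $t\le u$ a.e.\ on $B_n^K(s,t)$ for all $n,s,t$. We write $\V\in\RY_0$ if, for some $K\ge1$ and all $n,s,t$,
$$\min\{\E_n\V(t),\E_n\psi(s)\}\le Kst\quad\text{a.e. on }\Omega .$$
\end{definition}

Thus $\RY$ is condition \eqref{RY}. The stronger condition $\RY_0$ is symmetric in $\V$ and $\psi$.

\begin{definition}
The filtration is \emph{splitting} if $\bigcup_n\F_n$ generates $\F$ up to null sets and, for each $n$, there is $D_n\in\F$ with $\E_n\one_{D_n}=1/2$.
\end{definition}

For example, a generating filtration of an atomless space is splitting if each $\F_n$ is generated by countably many atoms.

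For a weight $0<w<\infty$, we let $[w]_{A_p}:=\sup_n\|\E_nw\,(\E_nw^{1-p'})^{p-1}\|_\infty$ if $p>1$, and $[w]_{A_1}:=\sup_n\|\E_nw/w\|_\infty$. As usual, $w\in A_p$ means that $[w]_{A_p}<\infty$.

\section{The Doob maximal operator}\label{s3}

The two theorems below are the main results of this article.

\begin{theorem}\label{main}
Let the filtration and $\V$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] If $M$ is bounded on $L^\V(\Omega)$ with norm at most $C_0\ge1$, then $\V\in\RY$ with $K=16C_0$ and $\|u\|_\V\le1/4$.
\item[\rm(ii)] If $\V\in\RY$ and $\psi\in\Delta_2$, then $M$ is bounded on $L^\V(\Omega)$. The bound depends only on upper bounds for $K$, $\|u\|_\V$, $D$ and $\|h\|_1$.
\item[\rm(iii)] If the filtration is splitting and $M$ is bounded on $L^\V(\Omega)$ with norm at most $C_0\ge1$, then $\psi\in\Delta_2$, with $D$ and a bound for $\|h\|_1$ depending only on $C_0$.
\end{enumerate}
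In particular, for a splitting filtration, $M$ is bounded on $L^\V(\Omega)$ if and only if $\psi\in\Delta_2$ and $\V\in\RY$.
\end{theorem}

\begin{theorem}\label{modular}
Suppose that $\psi\in\Delta_2$ with $h=0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] for some $C$ and all $f\ge0$, $\ \rho_\V(M(f)/C)\le\rho_\V(f)$;
\item[\rm(ii)] for some $C$, all $n$ and all $f\ge0$, $\ \rho_\V(\E_nf/C)\le\rho_\V(f)$;
\item[\rm(iii)] $\V\in\RY_0$.
\end{enumerate}
\end{theorem}

The proofs use three lemmas. For $g\ge0$, define
$$N_{\V,n}(g):=\sup\{t\in\D:\ \E_n\V(t)<\infty,\ 2\E_n\V(t)\le t\,\E_ng\},\qquad N_\V(g):=\sup_nN_{\V,n}(g).$$
This operator satisfies a modular inequality with no assumption on $\V$.

\begin{lemma}\label{N}
For every $g\ge0$, $\ \rho_\V(N_\V(g))\le2\rho_\psi(2g)$.
\end{lemma}

\begin{proof}
We may assume that $g<\infty$ a.e. Fix $t\in\D$. Let $\Omega_{t,n}\in\F_n$ be the set where $n$ is the least index with $\E_n\V(t)<\infty$ and $2\E_n\V(t)\le t\E_ng$, and let $\Omega_t:=\bigcup_n\Omega_{t,n}$. Put $g_t:=tg\one_{\{\V(t)<tg\}}$. Since $tg\le\V(t)+g_t$, on $\Omega_{t,n}$ we have
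$$2\E_n\V(t)\le\E_n\V(t)+\E_ng_t,$$
and so $\E_n\V(t)\le\E_ng_t$. Integrating over $\Omega_{t,n}$ and summing in $n$ gives $\int_{\Omega_t}\V(t)\le\int g_t$.

If $\V(t)<tg$, then $\psi(2g)\ge2tg-\V(t)>tg$. Summing a geometric series, we get $\sum_{t\in\D}g_t\le2\psi(2g)$. Therefore
$$\rho_\V(N_\V(g))\le\sum_{t\in\D}\int_{\Omega_t}\V(t)\le2\rho_\psi(2g).\qedhere$$
\end{proof}

\begin{lemma}\label{point}
Let $\V\in\RY$ with data $K,u$, and let $f\ge0$ satisfy $\rho_\V(2f)\le1$. Then
\begin{equation}\label{pw}
M(f)\le4K\max\{u,\ N_\V(4K\,N_\psi(f))\}\quad\text{a.e.}
\end{equation}
If $\V\in\RY_0$, then \eqref{pw} holds with $u=0$ whenever $\rho_\V(2f)<\infty$.
\end{lemma}

\begin{proof}
Let $G_n:=N_{\psi,n}(f)$ and $G:=N_\psi(f)$. By Lemma \ref{N} for $\psi$, we have $\rho_\psi(G)<\infty$, so $G<\infty$ a.e. Only countably many null sets occur below, and we discard them. Fix $n$, $t\in\D$ and a point at which $t>u$ and $\E_nf>2Kt$. We claim that, at this point,
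\begin{equation}\label{claim}
s\in\D\ \text{ and }\ Kst<\E_n\V(t)\quad\Longrightarrow\quad s\le G_n .
\end{equation}

Call $s\in\D$ \emph{admissible} if $Kst\,m_n\le1$. Suppose that $s$ is admissible and $Kst<\E_n\V(t)$. Then $\RY$ gives $\E_n\psi(s)\le Kst$. Hence $2\E_n\psi(s)\le s\E_nf$, and so $s\le G_n$. Moreover, Young's inequality gives
$$2Kst<s\,\E_nf\le\E_n\V(f)+\E_n\psi(s)\le\E_n\V(f)+Kst .$$
By \eqref{mass}, $Kst\,m_n\le\rho_\V(f)\le1/2$, which means that $2s$ is admissible too. All sufficiently small $s$ are admissible. By induction, so is every $s\in\D$ with $Kst<\E_n\V(t)$, and \eqref{claim} follows. Under $\RY_0$, admissibility plays no role and \eqref{claim} is immediate.

From \eqref{claim} we obtain $\E_n\V(t)\le2KtG_n<\infty$. Since $G_n$ is $\F_n$-measurable and $G_n\le G$, this gives $2\E_n\V(t)\le t\,\E_n(4KG)$. Thus $t\le N_\V(4KG)$.

We have shown that no $t\in\D$ satisfies $\max\{u,N_\V(4KG)\}<t<M(f)/(2K)$. This implies \eqref{pw}.
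\end{proof}

\begin{lemma}\label{dual}
The operator $M$ is bounded on $L^\V(\Omega)$ if and only if there is $C$ such that, for all measurable $g_n\ge0$,
$$\Big\|\sum_{n\in\Z_+}\E_ng_n\Big\|_\psi\le C\Big\|\sum_{n\in\Z_+}g_n\Big\|_\psi .$$
If $M$ has norm at most $C_0$, one can take $C=2C_0$.
\end{lemma}

\begin{proof}
For $f\ge0$ we have $\int f\sum_n\E_ng_n\le\int M(f)\sum_ng_n$, and Lemma \ref{test}(iii) gives one direction. Conversely, write $\max_{n\le k}\E_nf=\sum_{n\le k}\one_{A_n}\E_nf$ with disjoint sets $A_n$. For $g\ge0$,
$$\int g\max_{n\le k}\E_nf=\int f\sum_{n\le k}\E_n(g\one_{A_n})\le2C\|f\|_\V\|g\|_\psi .$$
Now use Lemma \ref{test}(iii), with $\V$ and $\psi$ interchanged, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1) Proof of (i).} Put $K:=4C_0$. Take finitely many triples $(n_i,s_i,t_i)\in\Z_+\times\D\times\D$ with $n_1\le n_2\le\cdots$. Let $B_i:=B^K_{n_i}(s_i,t_i)$ and $U:=\max_it_i\one_{B_i}$. We show that $\|U\|_\V\le1/4$.

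We first make two changes that do not affect $U$. Remove from $B_i$ all $B_j$ with $j<i$ and $t_j=t_i$. The new $B_i$ still belongs to $\F_{n_i}$, and sets with the same $t_i$ are now disjoint. Next, every atom of $\F_{n_i}$ in $B_i$ has mass at most $(Ks_it_i)^{-1}$. So $B_i$ can be cut into finitely many $\F_{n_i}$-measurable pieces of at most this mass. After relabelling the pieces, we may therefore assume that
$$c_i:=Ks_it_i\,\PP(B_i)\le1\quad\text{for all }i .$$

Since $\E_{n_i}\psi(s_i)>Ks_it_i$ on $B_i$, Lemma \ref{test}(ii) provides $f_i\ge0$ with $\E_{n_i}f_i=Kt_i\one_{B_i}$ and $\rho_\V(f_i)\le c_i$. Let $I$ be a set of indices with $\sum_{i\in I}c_i\le1$, and put
$$f:=\max_{i\in I}f_i,\qquad U_I:=\max_{i\in I}t_i\one_{B_i}.$$
Then $\rho_\V(f)\le1$ and $M(f)\ge KU_I$. Hence
\begin{equation}\label{UI}
\|U_I\|_\V\le C_0/K=1/4 .
\end{equation}
At each point, the numbers $t_i$ for which the point lies in $B_i$ are distinct powers of $2$. Convexity thus gives $\sum_{i\in I}\V(t_i)\one_{B_i}\le2\V(U_I)$. Since $\E_{n_i}\V(t_i)>Ks_it_i$ on $B_i$, we obtain
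$$\sum_{i\in I}c_i\le\sum_{i\in I}\int_{B_i}\V(t_i)\le2\rho_\V(U_I)\le\frac12 .$$
So $\sum_Ic_i\le1$ implies $\sum_Ic_i\le1/2$. In particular, each $c_i\le1/2$. Adjoining one index at a time, we find that the sum of all the $c_i$ is at most $1/2$. Therefore \eqref{UI} applies to $U$.

By the Fatou property,
$$u:=\sup\{t\one_{B_n^K(s,t)}:\ n\in\Z_+,\ s,t\in\D\}$$
satisfies $\|u\|_\V\le1/4$. For arbitrary $s,t>0$, choose $s'\in\D\cap[s,2s)$ and $t'\in\D\cap[t,2t)$. Then $B_n^{4K}(s,t)\subset B_n^K(s',t')$, and $u\ge t'\ge t$ on this set. This proves (i).

\emph{Step 2) Proof of (ii).} Let $f\ge0$ with $\|f\|_\V\le1/2$, and let $G:=N_\psi(f)$. Lemma \ref{N} gives $\rho_\psi(G)\le2$. Using that lemma again, and \eqref{delta} for $\psi$, we get
$$\rho_\V(N_\V(4KG))\le2\rho_\psi(8KG)\le6C_{8K}.$$
By Lemma \ref{point}, $\|M(f)\|_\V\le4K(\|u\|_\V+1+6C_{8K})$.

\emph{Step 3) Proof of (iii).} For bounded $v$, we have $|\E_n(v\one_{D_n})-\frac12\E_nv|\le\E_n|v-\E_nv|$. By martingale convergence,
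\begin{equation}\label{half}
\E_n(v\one_{D_n})\to v/2\quad\text{and}\quad\E_n(v\one_{\Omega\setminus D_n})\to v/2\quad\text{in }L^1(\Omega).
\end{equation}
In particular, $\PP(F\cap D_n)\to\PP(F)/2$ for every $F\in\F$, so $\PP$ is atomless.

Let $k:=\lceil16C_0\rceil$ and $L:=2^{k-1}$. We first show that, for bounded $g\ge0$,
\begin{equation}\label{mb}
\rho_\psi(g)\le1\quad\Longrightarrow\quad\rho_\psi(2g)\le L .
\end{equation}
Fix $\varepsilon>0$ and a bounded $H$ with $0\le H\le\psi(2g)$. Starting from $F_1:=\Omega$, we choose $n_1<\dots<n_k$ successively and set
$$F_{j+1}:=F_j\cap D_{n_j},\qquad g_j:=g\one_{F_j\setminus F_{j+1}},\qquad Z_j:=\{\E_{n_j}g_j<g\one_{F_j}/4\}.$$
By \eqref{half}, we can take $n_j$ so large that
$$\int_{Z_j}H\le\varepsilon\qquad\text{and}\qquad\int_{F_{j+1}}H\ge\frac12\int_{F_j}H-\varepsilon .$$
Let $A:=\sum_{j=1}^k\E_{n_j}g_j$. As $\sum_jg_j\le g$, Lemma \ref{dual} gives $\rho_\psi(A/(2C_0))\le1$. On $F_k\setminus\bigcup_jZ_j$ we have $A\ge kg/4\ge4C_0g$. Consequently,
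$$1\ge\int_{F_k}H-k\varepsilon\ge\frac1L\int H-(k+2)\varepsilon .$$
Letting $\varepsilon\to0$ and $H\uparrow\psi(2g)$ proves \eqref{mb}.

Now put $D:=2L$ and enumerate the positive rationals as $r_1,r_2,\dots$. Define
$$v_i(x):=\sup\{s\in\{r_1,\dots,r_i\}:\ \psi(x,s)\le i,\ \psi(x,2s)>D\psi(x,s)\}.$$
If $\rho_\psi(v_i)>1$, there is a set $F$ with $\rho_\psi(v_i\one_F)=1$. Then $\rho_\psi(2v_i\one_F)\ge D>L$, contrary to \eqref{mb}. Thus $\rho_\psi(v_i)\le1$, and \eqref{mb} shows that the increasing limit $h:=\lim_i\psi(2v_i)$ satisfies $\int h\le L$. By construction, $\psi(2s)\le D\psi(s)+h$ for rational $s$. Left-continuity extends this to all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
Clearly (i) implies (ii). Assume (ii) with $C\ge1$, and suppose that $B:=\{\min\{\E_n\V(t),\E_n\psi(s)\}>Cst\}$ has positive measure. Lemma \ref{test}(ii) gives $f$ with $\E_nf=Ct\one_B$ and
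$$\rho_\V(f)\le Cst\,\PP(B)<\int_B\V(t)=\rho_\V(\E_nf/C).$$
This contradiction proves (iii).

Assume (iii) and $\rho_\V(2f)<\infty$. By Lemmas \ref{point} and \ref{N}, and since $h=0$,
$$\rho_\V(M(f)/(4K))\le2\rho_\psi(8K\,N_\psi(f))\lesssim\rho_\psi(N_\psi(f))\le2\rho_\V(2f).$$
Convexity and homogeneity move the constants to the left-hand side, which gives (i).
\end{proof}

\begin{remark}
Let $[\V]$ be the infimum of the constants $K$ for which $\RY$ holds with $\|u\|_\V\le1$. If $\V$ has uniformly lower type $p>1$, then \eqref{type} improves the estimate in Step 2 to $\|N_\V(4KG)\|_\V\lesssim K^{p'/p}$. Hence
$$[\V]\lesssim\|M\|_{L^\V\to L^\V}\lesssim[\V]^{p'} .$$
For $\V(x,t)=w(x)t^p$, the inequality $\min\{a,b\}\le a^{1/p}b^{1/p'}$ gives $[\V]\le[w]_{A_p}^{1/p}$. We thus recover the bound $[w]_{A_p}^{1/(p-1)}$, which is sharp \cite{Bu}. So the exponent $p'$ cannot be lowered.
\end{remark}

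\begin{remark}
The condition $\psi\in\Delta_2$ cannot be dropped from Theorem \ref{main}(ii), since $\V(x,t)=t$ belongs to $\RY_0$. Nor can (iii) hold for all filtrations, since $M(f)=|f|$ when every $\F_n$ equals $\F$. The one case that Theorem \ref{main} does not decide is that of a non-splitting filtration with $\V\in\RY$ and $\psi\notin\Delta_2$.
\end{remark}

\section{Weights, variable exponents and double phase functions}\label{s4}

We begin with the setting of \cite{XWYJ}, where convexity is not assumed.

\begin{corollary}\label{Ap}
Let $p\in[1,\infty)$. Let $\V:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$, nondecreasing in $t$, positive for $t>0$, and of uniformly lower type $p$ with constant $c$. Suppose that $A:=\sup_{t>0}[\V(\cdot,t)]_{A_p}<\infty$. Then
$$\widetilde\V(x,t):=\int_0^t\sup_{0<r<y}\frac{\V(x,r)}r\,dy$$
is a convex Musielak--Orlicz function in $\RY_0$, and $\V(t/2)\le\widetilde\V(t)\le c\V(t)$. If $p>1$, there is $C$, depending only on $p$, $c$ and $A$, such that
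$$\int\V(M(f)/C)\le\int\V(f)\qquad\text{for all }f\ge0 .$$
\end{corollary}

\begin{proof}
Convexity, the two-sided bound and the uniformly lower type $p$ of $\widetilde\V$ follow directly from the definition. Let $K:=4Ac^2$, fix $s,t>0$, and put $w:=\V(\cdot,t)$. For $z\ge1$ we have $\widetilde\V(2tz)\ge\V(tz)\ge z^pw/c$. Therefore
$$\widetilde\V^*(s)\le2st+\sup_{z\ge0}\,[2stz-z^pw/c].$$
On the set $\{\E_n\widetilde\V(t)>Kst\}\in\F_n$ we have $\E_nw>4Acst$. If $p=1$, then $w>4cst$ there, and the supremum is $0$. If $p>1$, the supremum is at most $(2st)^{p'}(c/w)^{p'-1}$, and on the same set its conditional expectation is at most
$$(2st)^{p'}(cA/\E_nw)^{p'-1}\le2st .$$
In both cases $\E_n\widetilde\V^*(s)\le4st\le Kst$ on that set, so $\widetilde\V\in\RY_0$. The last assertion follows from \eqref{type} and Theorem \ref{modular}.
\end{proof}

Under \eqref{old}, the hypotheses hold with $p=p^-$, so Corollary \ref{Ap} contains \cite[Theorem 3.2]{XWYJ}. It needs no upper type and allows the endpoint $q(\V)=p^-$ when $\V\in A_{p^-}$ uniformly.

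For variable exponents, $\RY$ takes a simple form.

\begin{corollary}\label{var}
Let $p:\Omega\to(1,\infty)$ be measurable, possibly unbounded, with $p^-:=\operatorname{ess\,inf}p>1$. For an arbitrary filtration, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $M$ is bounded on $L^{p(\cdot)}(\Omega)$;
\item[\rm(ii)] the operators $\E_n$ are uniformly bounded on $L^{p(\cdot)}(\Omega)$;
\item[\rm(iii)] for some $A\ge1$ and every $n$, each atom $Q$ of $\F_n$ satisfies $\|\one_Q\|_{p(\cdot)}\|\one_Q\|_{p'(\cdot)}\le A\PP(Q)$, and $p$ agrees a.e.\ on $\{m_n=0\}$ with an $\F_n$-measurable function.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\V(x,t)=t^{p(x)}$ and $(s/2)^{p'(x)}\le\psi(x,s)\le s^{p'(x)}$. Clearly (i) implies (ii).

Assume (ii). The estimate for an atom $Q$ follows from $\E_n(f\one_Q)=\langle f\rangle_Q\one_Q$ and Lemma \ref{test}(iii). Suppose that the measurability assertion fails. Then the conditional distribution of $p$ given $\F_n$ is not a.e.\ a point mass on $\{m_n=0\}$. So there are $1<\alpha<\beta$ and $\varepsilon\in(0,1)$ for which
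$$\{m_n=0,\ \E_n\one_{\{p<\alpha\}}>\varepsilon,\ \E_n\one_{\{p>\beta\}}>\varepsilon\}$$
has positive measure. This set has subsets $B\in\F_n$ of arbitrarily small measure $\delta>0$. For $f:=\one_{B\cap\{p<\alpha\}}$, we have $\|f\|_{p(\cdot)}\le\delta^{1/\alpha}$, whereas
$$\|\E_nf\|_{p(\cdot)}\ge\varepsilon\|\one_{B\cap\{p>\beta\}}\|_{p(\cdot)}\ge\varepsilon(\varepsilon\delta)^{1/\beta}.$$
Letting $\delta\to0$ contradicts (ii). Thus (iii) holds.

Assume (iii). By \eqref{type} and Theorem \ref{main}(ii), it suffices to verify $\RY$ with $K=A$ and $u=1$. Let $t>1$, $s>0$ and $\lambda:=Ast$. On $\{m_n=0\}$, the required inequality is Lemma \ref{test}(i). If $\lambda<1$, then $s<1$ and $\psi(s)\le s\le\lambda$ everywhere. It remains to consider an atom $Q$ with $1\le\lambda\le\Lambda:=1/\PP(Q)$.

Write $\lambda=\Lambda^\theta$ with $\theta\in[0,1]$, and put $a:=1/\|\one_Q\|_{p(\cdot)}$ and $b:=1/\|\one_Q\|_{p'(\cdot)}$. Then $\langle a^p\rangle_Q\le\Lambda$, $\langle b^{p'}\rangle_Q\le\Lambda$ and $ab\ge\Lambda/A$. By Jensen's inequality,
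$$\langle\V(a^\theta)\rangle_Q\le\lambda\qquad\text{and}\qquad\langle\psi(b^\theta)\rangle_Q\le\lambda .$$
Since $a^\theta b^\theta\ge\lambda/A=st$, either $t\le a^\theta$ or $s\le b^\theta$. In both cases the minimum in \eqref{RY} is at most $\lambda$.
\end{proof}

Corollary \ref{var} contains the sufficient conditions of \cite{Ao,JZHC}. It is the martingale counterpart of results of Kopaliani \cite{Ko} and Shalukhina \cite{Sh}, but it assumes neither doubling nor atomicity.

\begin{example}\label{dp}
Let $\V(x,t):=t^p+a(x)t^q$, where $1<p<q<\infty$ and $a\ge0$, and let each $\F_n$ be generated by atoms. Then $M$ is bounded on $L^\V(\Omega)$ if and only if, for some $A\ge1$, $\|\one_Q\|_\V\|\one_Q\|_\psi\le A\PP(Q)$ for all atoms $Q$.

Necessity follows as in Corollary \ref{var}. For sufficiency, we check $\RY$ with $K:=2A$ and $u=0$. Suppose that $\langle\psi(s)\rangle_Q>Kst$ and $Kst\,\PP(Q)\le1$. Lemma \ref{test}(ii) gives $f$, vanishing off $Q$, with $\langle f\rangle_Q=Kt$ and $\rho_\V(f)\le Kst\,\PP(Q)\le1$. By H\"older's inequality, $\theta:=t\|\one_Q\|_\V\le\|f\|_\V\le1$. Hence $\rho_\V(f/\theta)\ge1=\int_Q\V(t/\theta)$. The identity
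$$\V(y)=\theta^q\V(y/\theta)+(1-\theta^{q-p})y^p$$
and Jensen's inequality now give $\int_Q\V(t)\le\rho_\V(f)\le Kst\,\PP(Q)$, as required. Combined with Theorem \ref{HL} below, the same computation recovers the boundedness criterion of \cite{ADKO} on $\R^d$.
\end{example}

In general, $\RY$ cannot be replaced by the boundedness of averaging operators, even along stopping times. In the Euclidean setting this phenomenon appears in \cite{GOR}. Here is a dyadic example.

\begin{example}
On $[0,1)$ with the dyadic filtration, let $\V(x,t):=t^2$ for $x\le1/3$, and $\V(x,t):=(x-1/3)t^4$ for $x>1/3$. Let $I_n$ be the dyadic interval of length $2^{-n}$ containing $1/3$.

Averaging over disjoint dyadic intervals that avoid $1/3$ is bounded in the modular, because $|x-1/3|$ is an $A_4$ weight. A disjoint family contains at most one $I_n$, and direct computation gives $\|\one_{I_n}\|_\V+\|\one_{I_n}\|_\psi\lesssim2^{-n/2}$. Hence the conditional expectations at all stopping times are uniformly bounded on $L^\V[0,1)$.

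However, $f_k(x):=(x-1/3)^{-1/2}\one_{(1/3+2^{-k},1)}(x)$ satisfies $\|f_k\|_\V\le k^{1/4}$ and $M(f_k)\ge2^{n/2}/5$ on $I_n$ for $n\le k-3$. For odd $n$, the set $I_n\setminus I_{n+1}$ lies to the left of $1/3$. Thus $\|M(f_k)\|_\V\gtrsim k^{1/2}$ for large $k$, and $M$ is unbounded.
\end{example}

\section{Martingale inequalities}\label{s5}

On $\R^d$, the next theorem is due to Lerner \cite{L26}, for concave Banach function spaces. We use his idea of obtaining geometric decay from lacunary sums. His argument compares a cube with its parent, which is not possible for a general filtration, so we estimate the sparse operator directly.

\begin{theorem}\label{selfdual}
If $\V\in\Delta_2$ and $M$ is bounded on $L^\V(\Omega)$, then $M$ is bounded on $L^\psi(\Omega)$.
\end{theorem}

\begin{proof}
Let $C_0\ge1$ bound $M$ on $L^\V(\Omega)$. For a stopping time $\tau$, write $\E_\tau f:=\sum_n\one_{\{\tau=n\}}\E_nf$ in this proof, so that $\E_\tau f=0$ on $\{\tau=\infty\}$. Given a bounded $g\ge0$, define
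$$\tau_0:=0,\qquad\tau_{j+1}:=\inf\{n>\tau_j:\ \E_ng>2\E_{\tau_j}g\}.$$
Then $M(g)\le2\sum_j\E_{\tau_j}g$. By optional sampling,
\begin{equation}\label{sparse}
\E_{\tau_j}\one_{\{\tau_{j+1}=\infty\}}\ge1/2\quad\text{on }\{\tau_j<\infty\}.
\end{equation}
For $f\ge0$, we have $\int fM(g)\le2\int g\sum_j\E_{\tau_j}f$. By Lemma \ref{test}(iii) and the Fatou property, it therefore suffices to prove $\|\sum_j\E_{\tau_j}f\|_\V\lesssim\|f\|_\V$, uniformly in $g$.

Let $0\le f\in L^\V(\Omega)$. For $t\in\D$ and $i\ge1$, let $\Omega_{t,i}$ be the set where $\E_{\tau_j}f>t$ for at least $i$ indices $j$. Put $U_i:=\sum_{t\in\D}t\one_{\Omega_{t,i}}$. The sequence $U_i$ decreases, and
$$U_1\le2M(f),\qquad\sum_j\E_{\tau_j}f\le\sum_{i\ge1}U_i .$$
The event that $j$ is the $i$th such index belongs to $\F_{\tau_j}$, and its intersection with $\{\tau_{j+1}=\infty\}$ lies in $\Omega_{t,i}\setminus\Omega_{t,i+1}$. By \eqref{sparse}, $M(\one_{\Omega_{t,i}\setminus\Omega_{t,i+1}})\ge1/2$ on $\Omega_{t,i}$. Since $U_i\le2\sup_tt\one_{\Omega_{t,i}}$, we get $U_i\le4M(U_i-U_{i+1})$. Hence
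\begin{equation}\label{diff}
\|U_i\|_\V\le4C_0\|U_i-U_{i+1}\|_\V .
\end{equation}

By \eqref{delta}, there is an integer $k$ such that $\rho_\V(8C_0v)\le k$ whenever $\|v\|_\V\le1$. Fix $l$ with $a:=\|U_l\|_\V>0$. Superadditivity gives
$$\sum_{i=l}^{l+k-1}\rho_\V\big(8C_0(U_i-U_{i+1})/a\big)\le\rho_\V(8C_0U_l/a)\le k .$$
So $\|U_i-U_{i+1}\|_\V\le a/(8C_0)$ for one of these $i$. By \eqref{diff}, $\|U_{l+k}\|_\V\le\|U_i\|_\V\le\|U_l\|_\V/2$. It follows that
$$\sum_{i\ge1}\|U_i\|_\V\le2k\|U_1\|_\V\le4kC_0\|f\|_\V .\qedhere$$
\end{proof}

For a martingale $f=(f_n)_{n\in\Z_+}$ with $f_0=0$, let $d_nf:=f_n-f_{n-1}$, $M(f):=\sup_n|f_n|$ and $S(f):=(\sum_n|d_nf|^2)^{1/2}$. Let $M_n(f)$ and $S_n(f)$ denote the same quantities stopped at time $n$.

\begin{theorem}\label{BDG}
Let $\V\in\Delta_2$. The dual Doob inequality
\begin{equation}\label{dd}
\Big\|\sum_n\E_ng_n\Big\|_\V\lesssim\Big\|\sum_ng_n\Big\|_\V,\qquad g_n\ge0,
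\end{equation}
holds if and only if $\psi\in\RY$. In this case, $\|M(f)\|_\V\sim\|S(f)\|_\V$ for all martingales $f$ with $f_0=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{dual} and Theorem \ref{main}, applied to $\psi$, both conditions are equivalent to the boundedness of $M$ on $L^\psi(\Omega)$.

The rest is Garsia's argument \cite{Ga}; the weighted inequalities that it yields also appear in \cite{Os,ZK}. Let $(A_n)$ be adapted and nondecreasing with $A_0=0$, and suppose that $\E_n(A_\infty-A_{n-1})\le\E_nZ$ for all $n\ge1$ and some $Z\ge0$. For bounded $g\ge0$, let $\gamma_0:=0$ and $\gamma_n:=\max_{1\le k\le n}\E_kg$. Then
$$\int A_\infty g\le\sum_{n\ge1}\int(A_n-A_{n-1})\gamma_n=\sum_{k\ge1}\int(A_\infty-A_{k-1})(\gamma_k-\gamma_{k-1})\le\int Z\,M(g).$$
Thus $\|A_\infty\|_\V\lesssim\|Z\|_\V$.

Davis's inequality \cite{Da} says that the maximal function and the square function of a martingale, initial term included, have comparable $L^1$ norms. Apply it to $((f_{n+k}-f_{n-1})\one_F)_{k\ge0}$ for every $F\in\F_n$. This gives
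$$\E_n\Big(\sum_{k\ge n}|d_kf|^2\Big)^{1/2}\sim\E_n\sup_{k\ge n}|f_k-f_{n-1}| .$$
Consequently, $\E_n[S(f)-S_{n-1}(f)]\lesssim\E_nM(f)$ and $\E_n[M(f)-M_{n-1}(f)]\lesssim\E_nS(f)$. It remains to take $A_n=S_n(f)$, and then $A_n=M_n(f)$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.12]{XWYJ}, the Burkholder--Davis--Gundy inequality requires $\V\in A_\infty\cap\mathbb S^-$ and $p^->1$, in addition to $p^+<\infty$ and the boundedness of $M$ on $L^\psi(\Omega)$. Theorem \ref{BDG} removes the first two assumptions. By Corollary \ref{Ap} with $p=1$, it also contains the endpoint result \cite[Theorem 5.16]{XWYJ}.
\end{remark}

We shall need Rubio de Francia extrapolation (see \cite{CMP}). We include the short proof for general filtrations.

\begin{lemma}\label{extra}
Suppose that $M$ is bounded on $L^\V(\Omega)$ and on $L^\psi(\Omega)$, and let $r\in(1,\infty)$. Let $F,G\ge0$ satisfy $\int G^rw\le\Theta([w]_{A_r})\int F^rw$ for all $w\in A_r$, where $\Theta$ is nondecreasing. Then $\|G\|_\V\le C\|F\|_\V$, with $C$ independent of $F$ and $G$.
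\end{lemma}

\begin{proof}
Let $C_0$ bound $M$ on both spaces, and assume that $\|F\|_\V=1$. Let $g\ge0$ with $\|g\|_\psi\le1$. Each space contains strictly positive functions of norm at most $1$, so there are strictly positive $F_1\ge F$ and $g_1\ge g$ of norm at most $2$. Put
$$a:=\sum_{k\ge0}(2C_0)^{-k}M^k(F_1),\qquad b:=\sum_{k\ge0}(2C_0)^{-k}M^k(g_1).$$
Then $\|a\|_\V\le4$, $\|b\|_\psi\le4$, $\E_na\le2C_0a$ and $\E_nb\le2C_0b$. The last two inequalities show that $w:=a^{1-r}b$ satisfies $[w]_{A_r}\le(2C_0)^r$. Hence
$$\int Gg\le\Big(\int G^rw\Big)^{1/r}\Big(\int ab\Big)^{1/r'}\lesssim\Big(\int F^rw\Big)^{1/r}\Big(\int ab\Big)^{1/r'}\le\int ab\le32 .$$
Lemma \ref{test}(iii) completes the argument.
\end{proof}

\begin{theorem}\label{all}
Let $\V,\psi\in\Delta_2$ and $r\in(1,\infty)$, and let the filtration be arbitrary. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\V\in\RY$;
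\item[\rm(ii)] $\psi\in\RY$;
\item[\rm(iii)] $M$ is bounded on $L^\V(\Omega)$;
\item[\rm(iv)] the dual Doob inequality \eqref{dd} holds;
\item[\rm(v)] $\|(\sum_jM(f_j)^r)^{1/r}\|_\V\lesssim\|(\sum_jf_j^r)^{1/r}\|_\V$ for all $f_j\ge0$.
\end{enumerate}
They imply the Burkholder--Davis--Gundy inequality, the Stein inequality
$$\Big\|\Big(\sum_n(\E_ng_n)^r\Big)^{1/r}\Big\|_\V\lesssim\Big\|\Big(\sum_ng_n^r\Big)^{1/r}\Big\|_\V,\qquad g_n\ge0,$$
and, for $f\in L^1(\Omega)$ and adapted $(v_k)$ with $|v_k|\le1$, the transform inequality
$$\Big\|\sup_n\Big|\sum_{k=1}^nv_{k-1}(\E_kf-\E_{k-1}f)\Big|\Big\|_\V\lesssim\|f\|_\V .$$
\end{theorem}

\begin{proof}
Theorems \ref{main}, \ref{selfdual} and \ref{BDG} show that (i)--(iv) are equivalent, and that they give the boundedness of $M$ on both spaces. Clearly (v) implies (iii). Conversely, Corollary \ref{Ap} for $w(x)t^r$ gives $\int\sum_jM(f_j)^rw\le\Theta([w]_{A_r})\int\sum_jf_j^rw$, and Lemma \ref{extra} yields (v).

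The Stein inequality follows from (v), since $\E_ng_n\le M(g_n)$. A martingale transform does not increase the square function, so the last inequality follows from Theorem \ref{BDG} and (iii).
\end{proof}

Thus $\RY$ replaces \eqref{old} in \cite[Theorems 3.12, 3.14 and 5.21]{XWYJ}, and the last of these no longer needs a regular filtration.

\section{Walsh system and Fej\'er means}\label{s6}

Let $\Omega=[0,1)$ with the dyadic filtration, which is splitting. For $f\in L^1[0,1)$, let $s_nf$ be the partial sums of its Walsh--Paley series and $\sigma_nf:=\frac1n\sum_{k=1}^ns_kf$ its Fej\'er means. Put $s_*f:=\sup_n|s_nf|$ and $\sigma_*f:=\sup_n|\sigma_nf|$.

We use two known facts. The first is the formula for the Walsh--Fej\'er kernel of order $2^n$ \cite[Theorem 1.16]{SWS}. With $\dot+$ denoting dyadic addition, it reads
\begin{equation}\label{fej}
\sigma_{2^n}f(x)=\Big(\frac12+2^{-n-1}\Big)\E_nf(x)+\sum_{j=0}^{n-1}2^{j-n-1}(\E_nf)(x\dot+2^{-j-1}).
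\end{equation}
The second is that $s_*$ is bounded on $L^2([0,1),w\,dx)$ for every dyadic $A_2$ weight $w$, with a bound depending only on an upper bound for $[w]_{A_2}$; see \cite{Go,DoL,DL}.

\begin{theorem}\label{walsh}
Let $\V\in\Delta_2$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\psi\in\Delta_2$ and $\V\in\RY$;
\item[\rm(ii)] $\|s_*f\|_\V\lesssim\|f\|_\V$ for all $f\in L^1[0,1)$;
\item[\rm(iii)] $\|\sigma_*f\|_\V\lesssim\|f\|_\V$ for all $f\in L^1[0,1)$.
\end{enumerate}
In this case, every $f\in L^\V[0,1)$ is integrable, and both $s_nf$ and $\sigma_nf$ converge to $f$ a.e.\ and in $L^\V[0,1)$.
\end{theorem}

\begin{proof}
Under (i), Theorems \ref{main} and \ref{selfdual} show that $M$ is bounded on $L^\V$ and on $L^\psi$. Lemma \ref{extra} then gives (ii). Since $\sigma_*f\le s_*f$, (ii) implies (iii). By \eqref{fej}, $M(f)\le2\sigma_*f$ for integrable $f\ge0$. So (iii) and the Fatou property imply that $M$ is bounded on $L^\V$, and (i) follows from Theorem \ref{main}.

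Now let $f\in L^\V[0,1)$. Then $\int|f|\le M(|f|)<\infty$ a.e. The Walsh polynomials $\E_nf$ converge to $f$ a.e.\ and are dominated by $M(|f|)$. By \eqref{delta} and dominated convergence, they converge in norm. The convergence assertions hold for Walsh polynomials, and they extend to $f$ by (ii) and (iii).
\end{proof}

\begin{remark}
Theorem \ref{walsh} concerns $L^\V$ and not the Hardy space. In \cite[Theorem 7.9]{XWYJ}, it is stated that $\sigma_*$ maps the weighted dyadic Hardy space $H_p(w)$ boundedly into $L^p(w)$ whenever $p>1/2$ and $w\in A_{2p}$. This fails for $p=2$ and $w(x)=x^{5/2}\in A_4$.

Indeed, for $n\ge1$, let $f:=\one_{[0,2^{-n-1})}-\one_{[2^{-n-1},2^{-n})}$. Then $M(f)=|f|$, so $\int M(f)^2w\sim2^{-7n/2}$. By \eqref{fej}, $|\sigma_{2^{n+1}}f|=2^{-n-2}$ on $[1/2,1/2+2^{-n})$, so $\int(\sigma_*f)^2w\gtrsim2^{-3n}$. We do not attempt to find the correct condition for Hardy spaces here.
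\end{remark}

\section{The Hardy--Littlewood maximal operator}\label{s7}

We now let $\V$ be a convex Musielak--Orlicz function on $\R^d$ with Lebesgue measure. Define $M_{\rm HL}f(x):=\sup_{Q\ni x}\langle|f|\rangle_Q$, where $Q$ ranges over cubes with sides parallel to the axes.

\begin{theorem}\label{HL}
The operator $M_{\rm HL}$ is bounded on $L^\V(\R^d)$ if and only if $\psi\in\Delta_2$ and there are $K\ge1$ and a nonnegative $u\in L^\V(\R^d)$ such that
\begin{equation}\label{cube}
\min\{\langle\V(t)\rangle_Q,\ \langle\psi(s)\rangle_Q\}\le Kst
\end{equation}
for all cubes $Q$ and all $s,t>0$ with $t>\operatorname{ess\,inf}_Qu$ and $Kst|Q|\le1$.
\end{theorem}

\begin{proof}
By the one-third trick, there are $3^d$ dyadic grids such that every cube $Q$ lies in a cube $Q'$ of one of them with $|Q'|\le6^d|Q|$. Fix one grid $\mathcal D$. For $k\ge1$, let $\Omega_k$ be the union of its cubes of side $2^k$ that meet $[-k,k]^d$. On $\Omega_k$, the cubes of $\mathcal D$ of side $2^{k-n}$, $n\in\Z_+$, generate a splitting filtration of a finite measure space. Every cube of $\mathcal D$ is an atom of this filtration for all large $k$. The corresponding Doob operators $M^{(k)}$ increase, on nonnegative functions, to the maximal operator $M^{\mathcal D}$ of the grid.

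Suppose that the two conditions hold. Theorem \ref{main}(ii) bounds $M^{(k)}$ uniformly in $k$. So each $M^{\mathcal D}$ is bounded, and hence so is $M_{\rm HL}\le6^d\sum_{\mathcal D}M^{\mathcal D}$.

Conversely, suppose that $M_{\rm HL}$ has norm at most $C_0\ge1$. Then so does each $M^{(k)}$. Parts (i) and (iii) of Theorem \ref{main} provide functions $u_k$ and $h_k$ on $\Omega_k$, with constants and norm bounds independent of $k$. By Fatou's lemma, $h:=\liminf_kh_k$ is integrable, so $\psi\in\Delta_2$. Likewise, $u^{\mathcal D}:=\liminf_ku_k$ belongs to $L^\V(\R^d)$, and the stated condition holds for the cubes of $\mathcal D$ with $u^{\mathcal D}$ and the constant $16C_0$.

Let $u:=\max_{\mathcal D}u^{\mathcal D}$ and $K:=6^d\cdot16C_0$. Suppose that $Kst|Q|\le1$ and that \eqref{cube} fails for $Q$. Then $16C_0st|Q'|\le1$, and \eqref{cube} fails for $Q'$ with the constant $16C_0$. Therefore $t\le u$ a.e.\ on $Q'\supset Q$, as required.
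\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKO} D. Adamadze, L. Diening, T. Kopaliani and J. Ok, Double phase meets Muckenhoupt, arXiv:2601.20736.

\bibitem{Ao} H. Aoyama, Lebesgue spaces with variable exponent on a probability space, Hiroshima Math. J. 39 (2009), 207--216.

\bibitem{Bu} S. M. Buckley, Estimates for operator norms on weighted spaces and reverse Jensen inequalities, Trans. Amer. Math. Soc. 340 (1993), 253--272.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, Weights, Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, Basel, 2011.

\bibitem{Da} B. Davis, On the integrability of the martingale square function, Israel J. Math. 8 (1970), 187--190.

\bibitem{Di} L. Diening, Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces, Bull. Sci. Math. 129 (2005), 657--700.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, Lebesgue and Sobolev Spaces with Variable Exponents, Lecture Notes in Math. 2017, Springer, 2011.

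\bibitem{DL} F. Di Plinio and A. K. Lerner, On weighted norm inequalities for the Carleson and Walsh--Carleson operators, arXiv:1312.0833.

\bibitem{DoL} Y. Do and M. T. Lacey, Weighted bounds for variational Walsh--Fourier series, arXiv:1112.1744.

\bibitem{Ga} A. M. Garsia, Martingale Inequalities: Seminar Notes on Recent Progress, Benjamin, Reading, 1973.

\bibitem{GOR} F. Gon\c{c}alves, T. Oikari and T. Roberts, An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces, arXiv:2611.33058.

\bibitem{Go} J. A. Gosselin, A weighted norm inequality for Vilenkin--Fourier series, Proc. Amer. Math. Soc. 49 (1975), 349--353.

\bibitem{Ha} P. H\"ast\"o, The maximal operator on generalized Orlicz spaces, J. Funct. Anal. 269 (2015), 4038--4048.

\bibitem{Hi} V. Hietanen, Sufficient condition for boundedness of maximal operator on weighted generalized Orlicz spaces, arXiv:2409.18525.

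\bibitem{IK} M. Izumisawa and N. Kazamaki, Weighted norm inequalities for martingales, T\^ohoku Math. J. 29 (1977), 115--124.

\bibitem{JZHC} Y. Jiao, D. Zhou, Z. Hao and W. Chen, Martingale Hardy spaces with variable exponents, Banach J. Math. Anal. 10 (2016), 750--770.

\bibitem{KT} R. A. Kerman and A. Torchinsky, Integral inequalities with weights for the Hardy maximal function, Studia Math. 71 (1982), 277--284.

\bibitem{Ko} T. S. Kopaliani, Infimal convolution and Muckenhoupt $A_{p(\cdot)}$ condition in variable $L^p$ spaces, Arch. Math. 89 (2007), 185--192.

\bibitem{L08} A. K. Lerner, An elementary approach to several results on the Hardy--Littlewood maximal operator, Proc. Amer. Math. Soc. 136 (2008), 2829--2833.

\bibitem{L17} A. K. Lerner, On a dual property of the maximal operator on weighted variable $L^p$ spaces, Contemp. Math. 693 (2017), 283--300.

\bibitem{L26} A. K. Lerner, Dual boundedness of the maximal operator on concave Banach function spaces, arXiv:2608.01140.

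\bibitem{L26b} A. K. Lerner, An integral test for the maximal operator on variable Lebesgue spaces, arXiv:2611.39868.

\bibitem{Long} R. Long, Martingale Spaces and Inequalities, Peking University Press and Vieweg, 1993.

\bibitem{Os} A. Os\c{e}kowski, A Fefferman--Stein inequality for the martingale square and maximal functions, Statist. Probab. Lett. 129 (2017), 81--85.

\bibitem{SWS} F. Schipp, W. R. Wade, P. Simon and J. P\'al, Walsh Series: An Introduction to Dyadic Harmonic Analysis, Adam Hilger, Bristol, 1990.

\bibitem{Sh} A. Shalukhina, The endpoints $p_-=1$ and $p_+=\infty$ for the maximal operator on $L^{p(\cdot)}$ over spaces of homogeneous type, arXiv:2610.33792.

\bibitem{XWYJ} G. Xie, F. Weisz, D. Yang and Y. Jiao, New martingale inequalities and applications to Fourier analysis, arXiv:1810.05007.

\bibitem{ZK} P. Zorin-Kranich, Weighted Davis inequalities for martingale square functions, J. Theoret. Probab. 36 (2023).

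\end{thebibliography}

\end{document}
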